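\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Sc}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Area}{Area}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Isoresonant surfaces with cusps]{Compactness of isoresonant surfaces with cusps without a fixed neighborhood of infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known compactness theorems for isoresonant surfaces with cusps assume that all the metrics agree on one fixed neighborhood of infinity. We remove this assumption. Every set of surfaces with cusps having the same resonances is precompact, up to diffeomorphism, in the $C^\infty$-topology and in all global Sobolev norms. There is no restriction on the topology, on the conformal class, or on the region where the curvature differs from $-1$.

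In the second part we consider surfaces with one or two cusps. We prove that the metrics of an isoresonant set approach the hyperbolic cusp uniformly and faster than any power of the height, and that their limits have the same resonances.
\end{abstract}

\maketitle

\section{Introduction}

This paper treats two questions about the set of all surfaces with cusps that have a given resonance set. The first is whether this set is precompact when nothing is assumed about where the cusps begin. The second, taken up in Section \ref{sec:decay}, is whether its limits have the same resonances.

Osgood, Phillips and Sarnak (OPS) proved in \cite{OPS} that isospectral sets of closed surfaces are compact in the $C^\infty$-topology. They combine the heat invariants with the determinant of the Laplacian, which prevents collapse. Analogous theorems were obtained by Hassell and Zelditch \cite{HZ} for exterior domains, and by Borthwick, Judge and Perry \cite{BJP} and Borthwick and Perry \cite{BP} for surfaces of infinite area.

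For surfaces with cusps, Aldana \cite{Al} proved compactness of isoresonant sets of metrics $e^{2\varphi}g$, where $\chi(M)<0$ and $\varphi$ is supported in a fixed compact set. Albin, Aldana and Rochon \cite{AAR} removed the restriction to a conformal class, and also allowed funnels and boundary. Theirs is the strongest result that we know of. It requires all the surfaces to be isometric on one fixed neighborhood of infinity. The cusps can then be replaced by fixed caps, and the theorem of OPS applies. Our first result drops this requirement.\\

{\bf Theorem \ref{thm:main}.} \textit{Every sequence of mutually isoresonant surfaces with cusps has a subsequence which, after pulling back by diffeomorphisms, is uniformly bi-Lipschitz to a fixed surface with cusps $(M,g_0)$ and converges in $C^\infty$ on compact sets and in $W^{k,p}(M,g_0)$ for all $k$ and all $p<\infty$. The limit is a smooth complete metric whose ends are asymptotic to hyperbolic cusps.}\\

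Resonances make sense not only for exact cusps, but also for ends that approach a cusp faster than any power of the height. Our second result gives compactness in that class.\\

{\bf Theorem \ref{thm:decay}.} \textit{Suppose in addition that there are at most two cusps, or that the surfaces have the same scattering matrix. Then the convergence holds in the Schwartz topology on the cusps, and the limit has the same resonances, with the same multiplicities.}\\

Two questions remain open. We do not prove that the limit is exactly hyperbolic near infinity. For three or more cusps, if only the resonances are fixed, we do not know whether the limit is isoresonant.

There are two obstacles to the method of OPS. The curvature may concentrate far out in a cusp, where there is no Sobolev inequality. Moreover, once the ends vary, Polyakov's formula acquires a term of no definite sign \cite{Fi}, so we make no use of the determinant.

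In Section \ref{sec:curvature} we show that the heat invariants bound the Sobolev norms of the curvature in spite of collapse. The reason is that the heat invariants of a cylinder of revolution are averages of the conserved quantities of a Dirac operator on the line, and these are coercive. The coercivity is a continuous analogue of the higher order Szeg\H{o} theorem with one critical point, for which see Piao \cite{Pi}; we give a direct proof. In Section \ref{sec:compactness} we exclude short closed geodesics by means of the trace of the sine propagator. This is a two-dimensional version of the argument of Li, Wu and Zhou \cite{LWZ} for closed three-manifolds. We then control the ends using the regularized trace of $\Delta^{-1}$, studied by Morpurgo, Steiner and Okikiolu (see \cite{Mo,Ok}), together with the number of small eigenvalues, in the spirit of Damanik and Killip \cite{DK}.

\section{Surfaces with cusps, resonances, and regularized traces}\label{sec:prelim}

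Let $S^1=\R/\Z$. A surface with cusps is a connected oriented Riemannian surface $(M,g)$ made of a compact part and $m\ge1$ ends $S^1\times[h_j,\infty)$ with the metric $h^{-2}(d\xi^2+dh^2)$. We call these ends the exact cusps, and write $M_Y$ for the complement of $\{h>Y\}$. The area is $A$, the Gauss curvature is $K$, and $\Delta\ge 0$ is the Laplacian.

We recall some facts from M\"uller \cite{Mu}. The spectrum consists of $[\frac14,\infty)$ and of eigenvalues $\lambda_i$, finitely many of which lie below $\frac14$. In the $i$-th cusp, the Eisenstein function $E_j(s)$ has zero Fourier coefficient $\delta_{ij}h^s+\Sc_{ij}(s)h^{1-s}$. The scattering matrix is $\Sc(s)$, and $\phi=\det\Sc$. Put $d(s)=\dim\ker_{L^2}(\Delta-s(1-s))$.

\begin{definition}[\cite{Mu}]
The multiplicity of $s\ne\frac12$ as a resonance is $\mu(s)=d(s)$ if $\Re s\ge\frac12$, and $\mu(s)=d(s)-\ord_s\phi$ if $\Re s<\frac12$. Also $\mu(\frac12)=2d(\frac12)+\frac12(m+\Tr\Sc(\frac12))$. Two surfaces with cusps are isoresonant if they have the same function $\mu$.
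\end{definition}

For a Schwartz function $F$ let $\K_F$ be the kernel of $F(\Delta)$. The regularized trace of $F(\Delta)$ is
\begin{multline}\label{eq:trace}
\lim_{Y\to\infty}\Big(\int_{M_Y}\K_F(p,p)\,dA-\frac{m\log Y}{2\pi}\int_\R F(\tfrac14+r^2)\,dr\Big)\\
=\sum_iF(\lambda_i)-\frac1{4\pi}\int_\R F(\tfrac14+r^2)\frac{\phi'}{\phi}(\tfrac12+ir)\,dr+\frac14F(\tfrac14)\Tr\Sc(\tfrac12).
\end{multline}
See \cite[(2.2)]{Mu} and \cite[\S2.1]{Bo}; the proof in \cite{Bo}, by the Maass--Selberg relations, applies to every Schwartz function. For $F(\lambda)=e^{-t\lambda}$ and $t\to0$, the regularized trace is
\begin{equation}\label{eq:heat}
\frac A{4\pi t}+\frac m2\,\frac{\log t}{\sqrt{4\pi t}}+\frac{mc_0}{\sqrt t}+O(1),
\end{equation}
with a universal constant $c_0$ \cite{Mu}.

We use three further quantities. The heat kernel has the local expansion $\K_t(p,p)\sim\sum_k\mathfrak a_k(p)t^{k-1}$, and the heat invariants are $a_k=\int_M\mathfrak a_k\,dA$. For $\chi\in C_c^\infty(M)$, the localized sine trace is the distribution
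$$S_\chi(t)=\Tr\Big(\chi\,\frac{\sin t\sqrt\Delta}{\sqrt\Delta}\Big).$$
Finally, if $G$ is the kernel of $\Delta^{-1}$ on functions of mean zero, the Robin mass is
$$\mathfrak m(p)=\lim_{q\to p}\Big(G(p,q)+\frac1{2\pi}\log d(p,q)\Big).$$

\begin{lemma}\label{lem:inv}
Two isoresonant surfaces $M$ and $M'$ have the same $A$, the same $m$, the same $\phi'/\phi$, and the same eigenvalues below $\frac14$. Moreover:
\begin{enumerate}
\item[(a)] They have the same heat invariants.
\item[(b)] Given $T$, let $Y$ be large, and let $\chi$ equal $1$ on $M_Y$ and $M'_Y$ and be the same function of $h$ beyond. Then the two distributions $S_\chi$ agree on $(-T,T)$.
\item[(c)] $\int_{M_Y}\mathfrak m\,dA-\int_{M'_Y}\mathfrak m'\,dA'\to0$ as $Y\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\mu$ determines the eigenvalues other than $\frac14$, the poles of $\phi$, and $d(\frac12)+\frac14(m+\Tr\Sc(\frac12))$. By the product formula \cite[Theorem 3.31]{Mu}, it determines $\phi'/\phi$ up to an additive constant. So the regularized heat traces differ by $(c_1t^{-1/2}+\frac14(m'-m))e^{-t/4}$. By \eqref{eq:heat}, the areas and the numbers of cusps agree, and then $c_1=0$. Hence all the traces \eqref{eq:trace} agree. Finite propagation speed now gives (b).

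It also gives the standard comparison of heat kernels in the exact cusps \cite{CGT}. Since the regularized traces agree, we obtain for $t\le1$ and large $Y$
$$\int_{M_Y}\K_t(p,p)\,dA-\int_{M'_Y}\K'_t(p,p)\,dA'=O\big(e^{-c(\log Y)^2/t}\big).$$
Letting $t\to0$ proves (a). For (c), choose $F$ with $F(0)=0$ and $F(\lambda)=e^{-\lambda}/\lambda$ on the rest of both spectra. Up to a constant depending only on $A$,
$$\mathfrak m(p)=\int_0^1\Big(\K_t(p,p)-\frac1{4\pi t}\Big)dt+\K_F(p,p).$$
Integrate over $M_Y$ and use the preceding estimate and \eqref{eq:trace}.
\end{proof}

From now on $\F$ is a set of mutually isoresonant surfaces with cusps. Positive constants $C,c$ depend only on the resonance set and on the indices in use.

\section{Curvature estimates}\label{sec:curvature}

We have $a_2=\frac1{60\pi}\int K^2\,dA$. For $k\ge3$, by \cite{OPS}, $(-1)^ka_k$ is a positive universal multiple of $\int e_k\,dA$, where $e_k$ is $|\nabla^{k-2}K|^2$ plus a polynomial in $K,\dots,\nabla^{k-3}K$ whose terms are at least cubic. Write $\partial^j$ for the tensor of Euclidean derivatives of order $j$, and $\Delta_0=-\partial_x^2-\partial_y^2$. If $g=e^{2u}(dx^2+dy^2)$, then $K=e^{-2u}\Delta_0u$ and
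\begin{equation}\label{eq:ek}
e_k\,dA=e^{-(2k-2)u}\big(|\partial^{k-2}\Delta_0u|^2+\mathcal P_k(u)\big)\,dx\,dy.
\end{equation}
Here $\mathcal P_k$ is a sum of monomials $\partial^{j_1}u\cdots\partial^{j_p}u$ with $p\ge3$, $1\le j_i\le k$ and $\sum j_i=2k$. In a collapsed region these monomials can be as large as the leading term, so we shall need information about their sign.

\subsection{Thin cylinders}

On a cylinder with coordinates $(x,y)\in S^1\times\R$, a bar denotes the mean in $x$. We put $f=e^{\bar u}$, which is approximately the circumference.

\begin{lemma}\label{lem:thin}
There are $f_0>0$ and a nondecreasing function $\delta\le\frac1{100}$, with $\delta(f)\to0$ as $f\to0$, such that the following holds. Each $M\in\F$ contains at most $C$ disjoint cylinders $Z=S^1\times(0,L)$, $L\le\infty$, on which $g=e^{2u}(dx^2+dy^2)$, and:
\begin{enumerate}
\item[(i)] $|u(x',y')-\bar u(y)|\le\delta(f(y))$ whenever $|y'-y|\le2$.
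\item[(ii)] $f\le10f_0$ on $Z$, and $f\ge f_0$ within coordinate distance $5$ of a finite end.
\item[(iii)] For each $f_1\le f_0$, the complement in $M$ of $\{f<f_1\}$ is covered by at most $C(f_1)$ conformal discs $\{|z|<\frac12\}$, with $g=e^{2u}|dz|^2$ and $\|u\|_{H^2}\le C(f_1)$ on $\{|z|<1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The area and $\int K^2dA$ are fixed. We use two known facts. First, by Petersen and Wei \cite{PW}, for $t\le t'$,
$$\Big(\frac{|B(q,t')|}{t'^2}\Big)^{1/4}\le\Big(\frac{|B(q,t)|}{t^2}\Big)^{1/4}+C\Big(t'^2\int K^2dA\Big)^{1/4}.$$
Second, suppose that $\int K^2dA\le E$ and $|B(q,t)|\ge vt^2$ for all $q\in B(p,1)$ and $t\le1$. Then the $W^{2,2}$ harmonic radius at $p$ is bounded below in terms of $E$ and $v$. This is the usual blow-up argument \cite[\S5]{Pe}, since the plane is the only complete flat surface with quadratic area growth.

Let $r(p)$ be the least $t>0$ with $|B(p,t)|=t^2$. The two facts show that, if $t\le r(p)$ and $t$ is small in terms of $D$, the harmonic radius is at least $c(D)t$ on $B(p,Dt)$. In particular, where $r$ is bounded below there are isothermal discs of definite size on which $u$ is bounded. Then $u$ is bounded in $H^2$ on smaller discs, since $\Delta_0u=Ke^{2u}$. The area bounds the number of discs needed.

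If $r(p_n)\to0$, the pointed surfaces rescaled by $r(p_n)^{-1}$ subconverge in $C^{1/2}$. The limit is complete, flat, oriented and non-compact, and its unit ball has area $1$. It is therefore a cylinder, of a universal circumference $c_*$. So for small $r_0$, every point with $r\le r_0$ is the center of a long, almost flat cylinder, on which $r$ is almost constant. Overlapping cylinders have almost parallel core circles. They therefore fit together into disjoint annuli covering $\{r\le r_0\}$; no chain closes up, as $M$ is not compact. Uniformize each annulus. Keep the smallest straight subcylinder containing its points with $r\le r_0/2$, lengthened by $10$ at each finite end.

Consider points $p_n$ of such subcylinders with $r(p_n)\to0$, where $r_0$ is fixed or tends to zero. The rescaled annuli exhaust the limit cylinder. The functions $e^{2\pi i(x+iy)}$, normalized to equal $1$ at $p_n$, are injective and omit $0$. By Koebe's theorem they subconverge. The limit has degree $\pm1$ on a core circle, so it is an automorphism of $\C^*$. Hence $u-\log(c_*r(p_n))\to0$ locally uniformly around $p_n$. For small $r_0$ this gives (i), (ii) and (iii), with $f_0=c_*r_0/4$.

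A doubly infinite cylinder would be all of $M$, and its middle third by area would have coordinate length at least $cA/f_0^2$. A function linear in $y$ there and constant on both sides would have Rayleigh quotient at most $Cf_0^2$ after its mean is subtracted. For small $f_0$ this contradicts the fixed spectral gap. So every cylinder has a finite end. Each has area at least $cf_0^2$, which bounds their number.
\end{proof}

We call these the thin cylinders. By (i) and (iii), their infinite ends are exactly the cusps of $M$. Both $e^{2\pi i(x+iy)}$ and $e^{2\pi i(\xi+ih)}$ are holomorphic coordinates at the puncture. So there is a constant $c_Z$ such that
\begin{equation}\label{eq:coord}
y+c_Z=h+O(e^{-2\pi h}),\qquad u=-\log(y+c_Z)+O(e^{-y}),
\end{equation}
with all derivatives. These two estimates are not uniform in $\F$.

\subsection{An inequality on the line}

Let $W\in C_c^\infty(\R)$ be real, and consider
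\begin{equation}\label{eq:dirac}
\psi_1'=\kappa\psi_1+W\psi_2,\qquad \psi_2'=-\kappa\psi_2+W\psi_1 .
\end{equation}
The solution that equals $(e^{\kappa z},0)$ for $z\ll0$ has $\psi_1=\mathsf a(\kappa)e^{\kappa z}$ for $z\gg0$. We recall the Zakharov--Shabat trace identities \cite{FT}. The function $\mathsf a$ has no zeros in $\Re\kappa\ge0$, and $0\le\log|\mathsf a(it)|\le\int|W|$ for real $t$. As $\kappa\to+\infty$, we have $\log\mathsf a(\kappa)\sim\sum_{n\ge0}(-1)^nH_n(W)\kappa^{-2n-1}$, where
$$H_n(W)=\frac1\pi\int_\R t^{2n}\log|\mathsf a(it)|\,dt=2^{-2n-1}\int_\R\big((W^{(n)})^2+P_n(W)\big)\,dz .$$
Here $P_0=0$, and $P_n$ is a sum of monomials $W^{(j_1)}\cdots W^{(j_p)}$ with $p\ge4$, $j_i<n$ and $\sum(j_i+1)=2n+2$.

\begin{proposition}\label{prop:line}
For each $n\ge1$ there is $c>0$ such that $H_n(W)\ge c\int W^{2n+2}\,dz$ for all $W$.
\end{proposition}

\begin{proof}
The function $\log|\mathsf a(it)|$ is nonnegative, is bounded by $\int|W|$, and has integral $\frac\pi2\int W^2$. Hence
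\begin{equation}\label{eq:moment}
H_n(W)\ge c\Big(\int W^2\Big)^{2n+1}\Big(\int|W|\Big)^{-2n}.
\end{equation}
We shall apply this to pieces of $W$.

Cover $\supp W$ by finitely many consecutive intervals $J_i$, called cells, with $\int_{J_i}W^2=\lambda_i:=|J_i|^{-1}$. Then $\int_{J_i}|W|\le1$. On a cell scaled to unit length, the Gagliardo--Nirenberg inequality bounds the integral of a monomial with $p$ factors by $C(1+\|W^{(n)}\|_2)^{(2n+1-p/2)/n}$. This exponent is less than $2$. Thus
$$\int_{J_i}\big(|P_n(W)|+W^{2n+2}\big)\le\frac12\int_{J_i}(W^{(n)})^2+C\lambda_i^{2n+1},$$
and it suffices to prove that $H_n(W)\ge c\sum_i\lambda_i^{2n+1}$.

\emph{Cutting a cell.} Scale a cell to $[-1,1]$ and put $E(t)=\int_{-t}^t(W^{(n)})^2$. For $\frac14\le t<t'\le1$, take a standard cutoff $0\le\chi\le1$ that vanishes on $[-t,t]$ and equals $1$ outside $[-t',t']$. The same interpolation on $[-t',t']$ gives, for every $\eps>0$,
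$$2^{2n+1}\big(H_n(W)-H_n(\chi W)\big)\ge E(t)-\eps E(t')-C_\eps(t'-t)^{-N},$$
with $N$ depending only on $n$. Take $\eps=2^{-N-1}$ and $t_i=1-2^{-i}$. If the right side is nonnegative for some pair $(t_i,t_{i+1})$, use that pair. Otherwise iteration gives $E(\frac12)\le C$, and we use the pair $(\frac14,\frac12)$. In either case, after scaling back, we can make $W$ vanish in the middle of $J_i$ while increasing $H_n$ by at most $C\lambda_i^{2n+1}$. This does not change $W$ outside $J_i$ and does not increase $|W|$.

\emph{Choosing the cuts.} Group the cells into consecutive blocks of $\nu\ge3$ cells. In each complete block $B$, cut a cell on which $\lambda_i$ takes its least value $\lambda_B$. This splits $W$ into pieces $W_\alpha$ with disjoint supports, each meeting at most $2\nu$ cells, and
$$H_n(W)\ge\sum_\alpha H_n(W_\alpha)-C\sum_B\lambda_B^{2n+1}.$$
By \eqref{eq:moment}, $H_n(W_\alpha)\ge c\nu^{-2n}(\sum\lambda_i)^{2n+1}$, where the sum is over the uncut cells of $W_\alpha$. At least $(\nu-1)/2$ uncut cells of $B$ lie in a single piece, and a piece meets at most two blocks. Hence $\sum_\alpha H_n(W_\alpha)\ge c\nu\sum_B\lambda_B^{2n+1}$. For a large fixed $\nu$ we get
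$$H_n(W)\ge\frac12\sum_\alpha H_n(W_\alpha)\ge c\sum_i\lambda_i^{2n+1}.$$
The last sum may include the cut cells, because $\lambda_B$ is the minimum of its block.
\end{proof}

\subsection{Heat invariants of a cylinder}

Fix $k\ge3$. For $1\le j\le k$ put
$$I_j(u)=\int_{S^1\times\R}e^{-(2k-2)u}|\partial^ju|^{2k/j}\,dx\,dy .$$

\begin{proposition}\label{prop:cyl}
There are $\delta,c>0$, depending only on $k$, with the following property. Let $u\in C^\infty(S^1\times\R)$ have $du$ compactly supported, and suppose that $|u(x',y')-\bar u(y)|\le\delta$ for $|y'-y|\le2$. Then the metric $e^{2u}(dx^2+dy^2)$ satisfies
$$\int e_k\,dA\ge c\sum_{j=1}^kI_j(u).$$
\end{proposition}

\begin{proof}
For $1<j<k$, integration by parts and H\"older's inequality give
$$I_j\le CI_{j-1}^{(j-1)/2j}I_{j+1}^{(j+1)/2j}+CI_{j-1}^{(j-1)/j}I_1^{1/j}.$$
By induction, $I_j\le\eps I_k+C_\eps I_1$ for $j<k$. By H\"older's inequality, the contribution of $\mathcal P_k$ to the integral of \eqref{eq:ek} satisfies the same bound.

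\emph{Cylinders of revolution.} Suppose that $u=u(y)$, and put $\rho=e^{2u}$. For $\eta\in\R$ let $\sigma=(\rho+\eta^2)^{1/2}$. The substitution
$$dz=\sigma\,dy,\qquad \psi_{1,2}=\sigma^{1/2}\theta\pm\kappa^{-1}\sigma^{-1/2}\partial_y\theta$$
turns $\partial_y^2\theta=\kappa^2\sigma^2\theta$ into \eqref{eq:dirac}, with potential $W_\eta=\rho u'/(2\sigma^3)$. We claim that
\begin{equation}\label{eq:average}
(-1)^ka_k=\frac1{2\pi(k-2)!}\int_\R H_{k-1}(W_\eta)\,d\eta .
\end{equation}

Let $G_\eta(y,y)\sim\sum_{l\ge0}g_l(y,\eta)\kappa^{-2l-1}$ be the diagonal of the Green function of $-\partial_y^2+\kappa^2\sigma^2$. Here $g_0=1/(2\sigma)$. The symbol of $(\Delta_0+\kappa^2\rho)^{-1}$ is computed by the same recursion as that of this Green function, with $\kappa\eta$ as the variable dual to $x$. Its term of order $\kappa^{-2k}$ on the diagonal is $(k-1)!\,\mathfrak a_k\kappa^{-2k}$, by the Laplace transform of the heat expansion. Therefore
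$$(k-1)!\,\mathfrak a_k=\frac1{2\pi}\int_\R g_k\,d\eta .$$
Under a compactly supported variation $\dot\rho$, the usual variation formulas are
$$\dot a_k=-(k-1)\int\mathfrak a_k\dot\rho\,dy,\qquad (\log\mathsf a)^{\boldsymbol\cdot}=\kappa^2\int\Big(G_\eta(y,y)-\frac1{2\kappa\sigma}\Big)\dot\rho\,dy .$$
The second gives $(-1)^{k-1}\dot H_{k-1}=\int g_k\dot\rho\,dy$. So the two sides of \eqref{eq:average} have the same variation, and their difference depends only on $u(\pm\infty)$. Replacing $u(y)$ by $u(y/2)$ multiplies this difference by $2^{1-2k}$. Hence it vanishes.

By \eqref{eq:average} and Proposition \ref{prop:line},
$$\int e_k\,dA\ge c\iint\frac{\rho^{2k}(u')^{2k}}{(\rho+\eta^2)^{3k-1/2}}\,d\eta\,dy=c'I_1 .$$
The first paragraph gives $\int e_k\,dA\ge\frac12I_k-CI_1$ as well. This proves the proposition when $u=u(y)$.

\emph{The general case.} Write $u=\bar u+v$, and put
$$\omega=e^{-(2k-2)\bar u},\qquad V=\int\omega|\partial^kv|^2,\qquad Q=I_1(\bar u)+I_k(\bar u)+V .$$
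We have $|v|\le\delta$ and $\bar v=0$. On each cylinder of unit length, the inequalities of Gagliardo--Nirenberg and Wirtinger give, for $j<k$,
$$\int|\partial^jv|^{2k/j}\le C\delta^{2k/j-2}\int|\partial^kv|^2 .$$
The weight $\omega$ is almost constant there. Hence $\sum_jI_j(u)\le CQ$, and replacing the weight in \eqref{eq:ek} by $\omega$ costs $O(\delta)Q$.

Now expand in $\bar u$ and $v$. The terms without $v$ give at least $c(I_1(\bar u)+I_k(\bar u))$. The terms linear in $v$ have mean zero in $x$. The term $\int\omega|\partial^{k-2}\Delta_0v|^2$ is at least $(1-C\delta)V$. To see this, mollify $\omega$, so that $|\omega'|\le C\delta\omega$, and integrate by parts. Every other term contains a factor $\partial^jv$ with $j<k$, since a monomial of $\mathcal P_k$ has at most one factor of order $k$. These terms are $O(\delta^{1/k})Q$. For small $\delta$ the total is at least $cQ$.
\end{proof}

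\subsection{Sobolev norms of the curvature}

\begin{theorem}\label{thm:curv}
Every $M\in\F$ satisfies $\int_M|\nabla^jK|^2dA\le C_j$ for all $j$. On the discs of Lemma \ref{lem:thin}(iii), all derivatives of $u$ are bounded in terms of $f_1$. On the thin cylinders, for all $\eps>0$ and all $N$,
\begin{equation}\label{eq:pointwise}
|\partial^ju|\le C_{j,\eps}f^{j-\eps}\quad(j\ge1),\qquad|\partial^j(u-\bar u)|\le C_{j,N}f^N\quad(j\ge0).
\end{equation}
\end{theorem}

\begin{proof}
We bound $X=\int|\nabla^{k-2}K|^2dA$ by induction on $k$. The case $k=2$ is the invariance of $a_2$. Let $k\ge3$, and choose $f_1<f_0$ with $\delta(f_1)$ small in terms of $k$.

Consider the discs that cover the complement of $\{f<f_1/2\}$. The induction hypothesis and interior estimates for $\Delta_0u=Ke^{2u}$ give $\|u\|_{H^k}\le C(1+X)^{1/2}$ on slightly smaller discs. There $\partial u$ is bounded in $L^{2k}$. By interpolation, a monomial of $\mathcal P_k$ with $p$ factors has integral at most $C(1+\|u\|_{H^k})^{(2k-p)/(k-1)}$. This is at most $C(1+X)^\theta$ with $\theta<1$. We call terms with such a bound negligible.

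Let $Z'$ run over the components of $\{f<f_1\}$ that meet $\{f<f_1/2\}$. There are at most $C$ of them, since each has area at least $cf_1^2$. Let $\zeta(y)$ vanish within distance $1$ of the finite ends of $Z'$, and equal $1$ at distance at least $2$ from them. Put $\tilde u=\zeta u+(1-\zeta)\log f_1$, extended by the constant $\log f_1$. Proposition \ref{prop:cyl} applies to $\tilde u$. At an infinite end we first interpolate to a constant on $Y\le y\le2Y$. By \eqref{eq:coord} this changes all the integrals by $O(1/Y)$, and we let $Y\to\infty$.

Put $\Theta=\zeta^2e^{(2k-2)(u-\tilde u)}$ on the $Z'$, and $\Theta=0$ elsewhere. Up to negligible terms,
\begin{align*}
\int_Me_k\,dA&=\sum_{Z'}\int\tilde e_k\,d\tilde A+\int_M(1-\Theta)|\nabla^{k-2}K|^2dA\\
&\ge\int_M(c\,\Theta+1-\Theta)|\nabla^{k-2}K|^2dA ,
\end{align*}
where tildes refer to $\tilde u$ and $c\le1$ depends only on $k$. Since $\Theta\le1+C\delta(f_1)$, with $C$ depending only on $k$, the last integral is at least $cX/2$. The left side is fixed, so $X\le C$. This also bounds $u$ on the discs.

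The same identity now gives $I_j(\tilde u)\le C$. Thus $\|\partial^ju\|_{L^{2k/j}}\le Cf^{j-j/k}$ on each unit cylinder. Taking $k$ large, the Sobolev embedding gives the first estimate in \eqref{eq:pointwise}. The second follows, since $|\partial^j(u-\bar u)|\le\sup_x|\partial_x^l\partial^ju|$ for every $l\ge1$.
\end{proof}

\section{Compactness}\label{sec:compactness}

\begin{theorem}\label{thm:main}
Let $\F$ be a set of mutually isoresonant surfaces with cusps. Every sequence in $\F$ has a subsequence $(M_n,g_n)$ for which there are a surface with cusps $(M,g_0)$, a smooth metric $g_\infty$ on $M$, and diffeomorphisms $\Phi_n:M\to M_n$ such that:
\begin{enumerate}
\item $C^{-1}g_0\le\Phi_n^*g_n\le Cg_0$;
\item $\Phi_n^*g_n\to g_\infty$ in $C^\infty$ on compact sets, and in $W^{k,p}(M,g_0)$ for all $k$ and all $p<\infty$;
\item on the cusps of $g_0$ we have $g_\infty=e^{2\psi}g_0$, where $\psi\to0$ at infinity.
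\end{enumerate}
\end{theorem}

The proof uses Lemma \ref{lem:ends}, which is proved below by way of Lemma \ref{lem:geodesic}. On an infinite thin cylinder we write $t=\log y$ and $R=y^2\,\overline{e^{2u}}$. For compactly supported $\zeta$, the value of the quadratic form of $\Delta-\frac14$ on $y^{1/2}\zeta(\log y)$ is
\begin{equation}\label{eq:form}
\int\big(\dot\zeta^2-\tfrac14(R-1)\zeta^2\big)\,dt .
\end{equation}
So this form has at most $N_0$ negative directions, where $N_0$ is the number of eigenvalues below $\frac14$.

\begin{proof}
By Lemma \ref{lem:ends}, $f\ge c$ on the finite thin cylinders. So, by Lemma \ref{lem:thin} and Theorem \ref{thm:curv}, the complement of the parts $\{y>4\}$ of the infinite cylinders has uniformly bounded geometry and diameter. By Cheeger--Gromov compactness these cores subconverge smoothly. The holomorphic coordinates $x+iy$ on $\{1<y<4\}$ subconverge with them. We may therefore choose the $\Phi_n$ to preserve $(x,y)$ on $\{y\ge2\}$. Let $g_0$ be any metric equal to $y^{-2}(dx^2+dy^2)$ there.

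On the ends, $\Phi_n^*g_n=e^{2\psi_n}g_0$ with $\psi_n=u_n+\log y$. Lemma \ref{lem:ends} and \eqref{eq:pointwise} give
$$|\psi_n|\le C,\qquad y^j|\partial^j\psi_n|\le C_{j,\eps}y^\eps .$$
The Arzel\`a--Ascoli theorem and dominated convergence prove (1) and (2).

The estimates of Lemma \ref{lem:ends} and the bound on the index of \eqref{eq:form} pass to the limit. So for $g_\infty$ the equation $\ddot\zeta+\frac14(R-1)\zeta=0$ has a solution that is positive for large $t$. The function $w=\dot\zeta/\zeta$ satisfies $\dot w+w^2=\frac14(1-R)$. Since $R$ is bounded and $w$ does not blow up, $w$ is bounded and Lipschitz. By \eqref{eq:mean}, $w$ is square integrable, so $w\to0$. Hence $\int_a^b(R-1)\,dt\to0$ as $a,b\to\infty$. On the other hand, \eqref{eq:monotone} gives $R(t')\le(1+o(1))e^{2(t'-t)}R(t)$ for $t'\ge t\to\infty$. Together these force $R\to1$. Since $u-\bar u\to0$, this proves (3).
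\end{proof}

In the next two proofs we use the following consequence of \eqref{eq:pointwise}. Away from the finite ends of a thin cylinder, the circle at height $y$ has length at most $(1+Cf(y)^{1/2})f(y)$. Every essential closed curve in the cylinder that meets this circle has length at least $(1-Cf(y)^{1/2})f(y)$. By Lemma \ref{lem:thin}(i), the two factors may also be replaced by $2$ and $\frac12$.

\begin{lemma}\label{lem:geodesic}
There is $\ell_0>0$ such that no member of $\F$ has a closed geodesic shorter than $\ell_0$.
\end{lemma}

\begin{proof}
The height $h$ has no local minimum along a geodesic in an exact cusp. So on each surface the closed geodesics of bounded length form a compact family. By the Poisson relation \cite{Ch}, $S_\chi$ is smooth at $t>0$ unless a closed geodesic of length $t$ meets $\supp\chi$. Apply this to one fixed member of $\F$ and use Lemma \ref{lem:inv}(b). We find $\ell_1>0$ such that, for every member, $S_\chi$ is smooth on $(0,\ell_1)$ when $\chi$ is as in that lemma.

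Suppose that the least length $\ell$ of a closed geodesic of $M\in\F$ is very small. Let $\Gamma$ be the union of the closed geodesics of length $\ell$. By Theorem \ref{thm:curv}, each of them lies deep inside a thin cylinder.

We first show that $f$ is comparable to $\ell$ on such a geodesic $\gamma$. Let $y_0$ be the minimum of $y$ on $\gamma$. The Euclidean curvature of $\gamma$ is at most $|\partial u|$, which is small. So near a lowest point, $\gamma$ lifts to an almost horizontal graph $y=Y(x)$, $|x|\le2$, with $Y(0)=y_0$. In particular $\ell\ge f(y_0)/2$.

The function $D(x)=Y(x+1)-Y(x)$ satisfies $D(-1)\le0\le D(0)$, and $D'=0$ at an endpoint where equality holds. So $D$ has a zero $x_0\in[-1,0]$ with $D'(x_0)\ge0$. The arc over $[x_0,x_0+1]$ is then an essential geodesic loop of length at most $2f(y_0)$, and the region below it is locally convex. Minimize length among essential curves between the circle $y=2$ and this loop. A minimizer cannot reach $y=2$, where $f\ge f_0$, so it is a closed geodesic. Hence $\ell\le2f(y_0)$.

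By \eqref{eq:pointwise}, the metric $\ell^{-2}g$ on the universal cover of the cylinder is therefore $C^\infty$-close to a flat one on large balls around $\gamma$. Let $p$ be near $\Gamma$, and let $d_n(p)$ be the distance from a lift of $p$ to its $n$-th translate. For $0<t<2\ell$, the Hadamard parametrix \cite{Be} gives the kernel of $\Delta^{-1/2}\sin t\sqrt\Delta$ at $(p,p)$ as a finite sum
$$\sum_nU_n(t,p)\,\big(t^2-d_n(p)^2\big)_+^{-1/2}.$$
Here $U_n$ is smooth, and positive at $t=d_n(p)$. The term $n=0$ is smooth for $t>0$.

Let $\chi_1\ge0$ be supported near $\Gamma$ and equal to $1$ on a neighborhood of $\Gamma$. Both $S_\chi$ and $S_{\chi-\chi_1}$ are smooth near $\ell$. So the contribution $S$ of the terms $n\ne0$ to $S_{\chi_1}$ is smooth near $\ell$. The same is then true of
$$\tilde S(\tau)=\int_0^\tau\frac{S(t)\,dt}{\sqrt{\tau-t}}=\sum_{n\ne0}\int_{\{d_n<\tau\}}\chi_1(p)V_n(\tau,p)\,dA ,$$
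where $V_n$ is smooth, and positive at $\tau=d_n(p)$.

For some $n$, the smooth function $d_n$ equals $\ell$ and has zero gradient along $\gamma$. Thus $|d_n-\ell|<\eps$ on a strip around $\gamma$ of width comparable to $\sqrt\eps$. With constants depending on the surface, we get
$$\tilde S(\ell+\eps)-\tilde S(\ell-\eps)\ge c\sqrt\eps-C\eps .$$
This contradicts the smoothness of $\tilde S$.
\end{proof}

\begin{lemma}\label{lem:ends}
On the finite thin cylinders, $f\ge c$. On the infinite ones, for $1\le y\le y'$ and $0\le a\le b$,
\begin{gather}
f(y')\le\big(1+Cf(y)^{1/2}\big)f(y),\label{eq:monotone}\\
\Big|\int_a^b(R-1)\,dt\Big|\le C,\label{eq:mean}\\
c\le yf(y)\le C.\label{eq:bilip}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $f(y)$ is small and that $f$ reaches the value $(1+C'f(y)^{1/2})f(y)$ on both sides of $y$, with $C'$ large. Minimizing length between the two corresponding circles produces a closed geodesic of length at most $2f(y)$. This contradicts Lemma \ref{lem:geodesic}. Since $f\ge f_0$ near the finite ends, the first assertion and \eqref{eq:monotone} follow.

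Apply the spectral gap to the function equal to $\min((y-1)_+,Y)$ on one cylinder and to zero elsewhere. It vanishes on a set of area at least $c$, and its energy is $Y$. Hence $\Area\{y\ge Y+1\}\le C/Y$. With \eqref{eq:monotone}, this gives the upper bound in \eqref{eq:bilip}. So $R\le C$.

Take $\zeta$ in \eqref{eq:form} supported in $[a,b]$ and equal to $1$ on $[a+1,b-1]$. We see that the form is negative on this function once $\int_a^b(R-1)\,dt$ exceeds a constant $C_0$. There cannot be $N_0+1$ disjoint intervals with this property. Therefore
\begin{equation}\label{eq:upper}
\int_a^b(R-1)\,dt\le(N_0+1)C_0\qquad\text{for all }0\le a\le b .
\end{equation}

For a lower bound we use the Robin mass. Let $\sigma$ be a conformal metric on the compactified surface that equals $g$ outside the parts $\{y\ge2\}$ of the infinite cylinders, and equals $|dw|^2$, $w=e^{2\pi i(x+iy)}$, on $\{y\ge3\}$. In between we interpolate with a fixed cutoff. These closed surfaces have uniformly bounded geometry and diameter, so $|\mathfrak m_\sigma|\le C$.

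Write $g=e^{2\varphi}\sigma$ and $U=A^{-1}\int G_\sigma(\cdot,q)\,dA(q)$. Then $U=O(\log y)$ in the cusps, and $\int U\,dA\ge0$ because $G_\sigma$ is a nonnegative operator. Conformal invariance gives
$$G(p,q)=G_\sigma(p,q)-U(p)-U(q)+A^{-1}\int U\,dA ,$$
and hence, as in \cite{Ok},
$$\mathfrak m=\mathfrak m_\sigma+\frac\varphi{2\pi}-2U+A^{-1}\int U\,dA .$$
For $y\ge3$ we have $\varphi=2\pi y+u-\log2\pi\le2\pi y+C$. Using \eqref{eq:coord}, we find that the following limit exists and satisfies
$$\lim_{Y\to\infty}\Big(\int_{M_Y}\mathfrak m\,dA-m\log Y\Big)\le C+\sum_{\text{cusps}}\int_0^\infty(R-1)\,dt .$$
By Lemma \ref{lem:inv}(c), the left side is the same for all members of $\F$. So the sum is bounded below. Applying \eqref{eq:upper} to the other cusps and to the two complementary intervals gives \eqref{eq:mean}.

Finally, by \eqref{eq:mean}, every $t$-interval of a fixed large length contains a point where $R\ge\frac12$. With \eqref{eq:monotone}, this gives the lower bound in \eqref{eq:bilip}.
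\end{proof}

\section{Decay in the cusps and resonances of the limit}\label{sec:decay}

We first extend the notion of resonance. Let $g_0$ have cusps with height $y$. Let $g=e^{2\psi}g_0$ on these cusps, where $\psi$ is Schwartz, meaning that all its derivatives are $O(y^{-N})$ for every $N$. Extend $y$ to a positive function on $M$, and let $\chi_j$ be a cutoff to the $j$-th cusp. For $N\ge2$ define
\begin{gather*}
P_g(s):y^{-N}H^2(M)\oplus\C^m\to y^{-N}L^2(M),\\
P_g(s)(w,z)=\big(\Delta_g-s(1-s)\big)\Big(w+\sum_jz_j\chi_jy^{1-s}\Big).
\end{gather*}
This is a holomorphic Fredholm family for $|\Re s-\frac12|<N$. Indeed, in a cusp the zero Fourier mode is inverted by integrating from infinity, the other modes have compact resolvent, and $\psi$ is a compact perturbation. For $\Re s>1$ the inverse is the resolvent, so $P_g(s)^{-1}$ continues the resolvent meromorphically. The resonances of $g$ are its poles, with the multiplicities of Gohberg and Sigal \cite{GS}.

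For exact cusps these multiplicities are the numbers $\mu(s)$. On $\Re s\ge\frac12$ this follows from the spectral decomposition. For $\Re s<\frac12$, adjoin the functions $\chi_jy^s$ to the domain. Then $P_g(s)$ and $P_g(1-s)$ correspond to setting one or the other group of $m$ coefficients to zero, and $\Sc(s)$ relates the two groups. So $\ord_s\phi$ is the multiplicity at $1-s$ minus the multiplicity at $s$.

\begin{theorem}\label{thm:decay}
In Theorem \ref{thm:main}, suppose that $m\le2$, or that all members of $\F$ have the same scattering matrix. Then $g_0$ and the $\Phi_n$ can be chosen so that $\Phi_n^*g_n=e^{2\psi_n}g_0$ on the cusps of $g_0$, and $\psi_n$ converges in the Schwartz topology. The limit $g_\infty$ has the same resonances as the $g_n$, with the same multiplicities.
\end{theorem}

The idea is that a cusp which reflects no wave early must be very close to hyperbolic. We use the wave equation of Lax and Phillips \cite{LP}.

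For $\vartheta\in C_c^\infty(\R)$, let $w_\vartheta(T)$ be the solution of $\partial_T^2w+(\Delta-\frac14)w=0$ that, for $T\ll0$, equals $h^{1/2}\vartheta(\log h+T)$ in the $j$-th cusp and vanishes elsewhere. In the $i$-th exact cusp its zero Fourier coefficient is
$$\delta_{ij}h^{1/2}\vartheta(\log h+T)+h^{1/2}(\mathcal C_{ij}*\vartheta)(T-\log h),$$
where $\mathcal C_{ij}$ is a distribution supported in a right half-line. For $\Re s>1$, the integral $\int w_\vartheta(T)e^{-(s-1/2)T}dT$ is a multiple of $E_j(s)$. Thus $\Sc_{ij}(s)$ is the Laplace transform of $\mathcal C_{ij}$ at $s-\frac12$. Put
$$\tau_{ij}=-\inf\supp\mathcal C_{ij}.$$

Let $b_j$ be the Busemann function of the $j$-th cusp, equal to $\log h$ far out. If $\supp\vartheta\subset[t,\infty)$, then $w_\vartheta(T)$ is supported in $\{b_j\ge t-T\}$. On the thin cylinder $Z$ of this cusp put
$$B_j(y)=\lim_{Y\to\infty}\Big(\log Y-\int_y^Yf\Big).$$
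A path into the cusp crosses all higher circles. So \eqref{eq:pointwise} and \eqref{eq:bilip} give, for every $N$,
\begin{equation}\label{eq:busemann}
b_j\le B_j(y_1)+C_Ny_1^{-N}\quad\text{on }M\setminus(Z\cap\{y>y_1\}).
\end{equation}
Estimating the distance between two cusps in the same way, we get
\begin{equation}\label{eq:offdiag}
\tau_{ij}\le B_i(1)+B_j(1)+C\qquad(i\ne j).
\end{equation}

\begin{lemma}\label{lem:two}
Let $t>\tau_{jj}/2$. Then $\Area\{b_j\ge t\}\ge e^{-t}$. If moreover $\{b_j\ge t\}\subset Z\cap\{y\ge y_1\}$, then $y_1+c_Z\le e^t$.
\end{lemma}

\begin{proof}
For $\theta(h)=h^{1/2}\vartheta(\log h)$ supported in $[e^t,\infty)$, put $J\theta=w_\vartheta(0)$. This function is supported in $\{b_j\ge t\}$. We compute inner products by Blagoveshchenskii's method \cite{Bl}. For two such functions, consider
$$\langle w_{\vartheta_1}(T_1),w_{\vartheta_2}(T_2)\rangle-\int\vartheta_1(v+T_1)\vartheta_2(v+T_2)\,dv .$$
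It solves the wave equation in $(T_1,T_2)$ and vanishes when both times are very negative. So it is a function of $T_1+T_2$. For $T_1=-T_2\ll0$ it equals $\int\vartheta_1(v)(\mathcal C_{jj}*\vartheta_2)(-v)\,dv$, which is zero because $2t>\tau_{jj}$. Thus $J$ is an isometry from $L^2([e^t,\infty),h^{-2}dh)$ into $L^2(M)$.

Next, $\Delta J\theta=J(-h^2\theta'')$, and $\langle w_\vartheta(T),1\rangle$ solves $I''=I/4$. Hence
$$\|\nabla J\theta\|^2=\int(\theta')^2dh,\qquad\langle J\theta,1\rangle=\int\theta\,h^{-2}dh .$$
Let $\theta$ tend to the indicator function of $[e^t,\infty)$. The Cauchy--Schwarz inequality then gives the first assertion.

For the second, let $\theta$ be piecewise linear, with the values $0,1,0$ at $e^t,H,H'$, where $H$ is large and $H'\ge2H$. Since $2t>\tau_{jj}$, the mean of $J\theta$ on $\{h=H\}$ is $\theta(H)=1$. By \eqref{eq:coord} and the bound on the energy, its mean on $\{y+c_Z=H\}$ is $1+O(e^{-H})$. It vanishes for $y\le y_1$. Letting $H'\to\infty$, we obtain
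$$\frac{1-O(e^{-H})}{H-c_Z-y_1}\le\frac1{H-e^t}.$$
Now let $H\to\infty$.
\end{proof}

\begin{lemma}\label{lem:boot}
Put $\varrho=e^{B_j}f-1$. For each $N\ge2$ there is $y_N$, depending only on $N$ and the resonance set, such that $|\varrho(y)|\le y^{-N}$ whenever $y\ge y_N$ and $B_j(y)\ge\tau_{jj}/2$.
\end{lemma}

\begin{proof}
Use $t=B_j(y)$ as the variable, so that $dt=f\,dy$ and $f=e^{-t}(1+\varrho)$. By \eqref{eq:coord}, $\varrho$ decays exponentially in $y$ on each surface. Define
\begin{align*}
\alpha&=e^t\int_y^\infty f^2\,dy'-1=\int_t^\infty e^{t-t'}\varrho\,dt',\\
\beta&=1-e^{-t}(y+c_Z)=-\int_t^\infty e^{t'-t}\frac{\varrho}{1+\varrho}\,dt'.
\end{align*}
Then $\varrho=\alpha-\dot\alpha$, and an integration by parts gives
\begin{equation}\label{eq:identity}
\alpha+\beta+2\int_t^\infty e^{t'-t}\alpha\,dt'=\int_t^\infty e^{t'-t}\frac{\varrho^2}{1+\varrho}\,dt'.
\end{equation}

Let $y_1\ge2$ be the least number such that $B_j(y_1)\ge\tau_{jj}/2$ and $|\varrho|\le y^{-N}$ on $[y_1,\infty)$. On this range $e^t$ is comparable to $y$, by \eqref{eq:bilip}. Lemma \ref{lem:two}, together with \eqref{eq:busemann} and \eqref{eq:pointwise}, gives
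$$\alpha\ge-Cy^{-2N},\qquad\beta\ge-Cy^{-2N}.$$
The right side of \eqref{eq:identity} is at most $Cy^{-2N}$. Hence $|\alpha|\le Cy^{-2N}$ on $[y_1,\infty)$.

By \eqref{eq:pointwise}, $|\partial_t^l\alpha|\le C_ly$ there for every $l$. Interpolate on $[t,t+y^{-1/2}]$ with $l=2N+5$. This gives
$$|\dot\alpha|\le C\big(y^{1/2-2N}+y^{1-(l-1)/2}\big)\le Cy^{-N-1}.$$
So $|\varrho|\le C_1y^{-N-1}$ on $[y_1,\infty)$, with $C_1$ uniform in $\F$. If $y_1>\max(2,C_1)$, then $|\varrho(y_1)|<y_1^{-N}$, and minimality forces $B_j(y_1)=\tau_{jj}/2$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $Y_j$ be the least $y\ge y_2$ with $B_j(y)\ge\tau_{jj}/2$, where $y_2$ is the constant of Lemma \ref{lem:boot} for $N=2$. By that lemma and \eqref{eq:bilip}, $B_j(Y_j)=\log Y_j+O(1)$. By Lemma \ref{lem:two}, $\tau_{jj}\ge-2\log A$. Hence
$$\tau_{jj}=2\log Y_j+O(1).$$
We claim that the $Y_j$ are uniformly bounded. This is clear if the scattering matrix is fixed. It is also clear if $m=1$, since $\phi$ is fixed up to sign.

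Let $m=2$. Since $f\ge c/y$, for some $c\in(0,1)$ we have
$$B_j(1)=B_j(Y_j)-\int_1^{Y_j}f\le(1-c)\log Y_j+C .$$
The distribution $\mathcal C_{11}*\mathcal C_{22}-\mathcal C_{12}*\mathcal C_{21}$ has Laplace transform $\phi$, so its support is fixed. By Titchmarsh's convolution theorem, the support of $\mathcal C_{11}*\mathcal C_{22}$ begins exactly at $-\tau_{11}-\tau_{22}$. Thus $\tau_{11}+\tau_{22}\le\max(C,\tau_{12}+\tau_{21})$. By \eqref{eq:offdiag},
$$2\log(Y_1Y_2)\le2(1-c)\log(Y_1Y_2)+C ,$$
which proves the claim.

Lemma \ref{lem:boot} now shows that $\varrho$, and hence $\beta$, is $O(y^{-N})$ for every $N$, uniformly in $\F$. So $c_Z$ is uniformly bounded, and $(y+c_Z)f=1+O(y^{-N})$. Use $y+c_Z$ in place of $y$ in the proof of Theorem \ref{thm:main}. The conformal factors $\psi_n=u_n+\log(y+c_Z)$ are then uniformly $O(y^{-N})$ for every $N$. By \eqref{eq:pointwise} and interpolation, so are all their derivatives. Hence a subsequence converges in the Schwartz topology.

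It follows that $P_{\Phi_n^*g_n}(s)\to P_{g_\infty}(s)$ in norm, locally uniformly in $s$, for every $N$. By the operator Rouch\'e theorem \cite{GS}, the total multiplicity in a small disc around any point is the same for $g_\infty$ as for $g_n$ when $n$ is large. The resonances of $g_n$ do not depend on $n$, so they are those of $g_\infty$.
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{thm:decay} is used only to bound the numbers $\tau_{jj}$ from above. For $m\ge3$ our argument does not extract such a bound from $\phi$: if only some of the $\tau_{jj}$ are large, the diagonal term need not dominate the determinant.
\end{remark}

\end{document}
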